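\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\tm}{t_{\min}}
\newcommand{\Dpm}{\operatorname{Disc}_{\mathrm{pm}}}
\newcommand{\Dsc}{\operatorname{Disc}_{\mathrm{score}}}

\begin{document}

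\title{Channel Comparison and Short Convergence Proofs\\ for Matrix-Valued Diffusion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diffusion sampler incurs an error by holding its prediction fixed during each
step. Pang, Shen and Zhang bounded this error for matrix-valued noise schedules.
They obtained step complexities with leading factor \(d/\varepsilon^2\) when the
score is frozen and \(k\log k/\varepsilon^2\) when the posterior mean is frozen.
We derive both theorems from one inequality. If the signal-to-noise matrix grows
by at most a factor \(\lambda\) per step, then the posterior-mean error is at most
\(\lambda-1\) times the mutual information between the data and their least noisy
corruption. The proof compares the frozen observation with a uniformly attenuated
one, which removes the grid and leaves an exact derivative. A one-line identity
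then bounds the score error by the posterior-mean error and an explicit Gaussian
term. The argument needs neither differentiability nor monotonicity of the
schedule, and it saves a logarithmic factor in the intrinsic-dimensional bound.
\end{abstract}

\section{Introduction}

Diffusion models generate data by undoing a known Gaussian corruption
\cite{ho,song}. The reverse dynamics are simulated on a finite grid, with one
evaluation of a learned predictor per step. The cost of sampling therefore depends
on how long a prediction can be reused before the error becomes significant.

We study this question for the forward process
\begin{equation}\label{eq:forward}
dX_u=-\frac12\bbeta(u)X_u\,du+\bbeta(u)^{1/2}dw_u,\qquad X_0\sim q_0,
\end{equation}
in \(\R^d\), where \(w\) is a Brownian motion and the positive definite matrices
\(\bbeta(u)\) need not commute. Pang, Shen and Zhang \cite{psz} proved two
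Kullback--Leibler (KL) guarantees in this setting. Up to logarithms of the time
horizon and the stopping time, accuracy \(\varepsilon^2\) takes
\(d/\varepsilon^2\) steps under score freezing \cite[Theorem~3.6]{psz}. Under
posterior-mean freezing it takes \(k\log k/\varepsilon^2\) steps, where \(k\) is
the metric-entropy dimension of the data \cite[Theorem~4.5]{psz}. Each of their
theorems has its own cumulative argument. We show that one shorter argument proves
both.

\subsection{Main contributions}

Let \(\Dpm\) and \(\Dsc\) be the two discretization errors, let \(\kappa\) be the
relative mesh size, and let the sampler run from time \(T\) down to \(\tm\). We
prove
\begin{equation}\label{eq:summary}
\Dpm\leq C\kappa\,I(X_0;X_{\tm}),
\qquad
\Dsc\leq C\Dpm+Cd\kappa\Bigl(T+\log\frac1{\tm}\Bigr).
\end{equation}
The dimensions \(d\) and \(k\) then enter through a standard estimate of the single
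number \(I(X_0;X_{\tm})\).

\paragraph{Comparison with an attenuated channel.}
The variable \(X_u\) is a Gaussian observation of \(X_0\) with a signal-to-noise
matrix \(S_u\). The observation from the start of the current step is at least as
informative as one with matrix \(S_u/\lambda\), where \(\lambda=1+C\kappa\). After
this replacement the error no longer involves the grid, and the I--MMSE identity
evaluates it exactly. This takes the place of the matrix Stieltjes measure, the
integration by parts, and the analysis of a minimum-distance estimator in
\cite[Section~4]{psz}.

\paragraph{Reduction of one sampler to the other.}
A score increment is a multiple of a posterior-mean increment plus the conditional
expectation of an explicit Gaussian vector; see \eqref{eq:split}. Jensen's
inequality then gives the second bound in \eqref{eq:summary}. Score freezing thus
needs no cumulative argument of its own. The conditional-score identity, the
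sandwich bound, the Bochner identity, the Fisher-information evolution, and the
second Stieltjes argument of \cite{psz} all drop out.

\paragraph{Scope.}
Theorems~\ref{theo:pm} and~\ref{theo:score} contain the two theorems of \cite{psz}
in full. The first improves the discretization term by a factor
\(T+\log(1/\tm)\). The second removes the hypothesis \(\bbeta'\preceq0\), without
the exponential factor of \cite[Remark~A.2]{psz}. Beyond textbook facts about
entropy, we quote only time reversal and Girsanov's entropy bound, both stated in
Appendix~\ref{app:kl}. We do not revisit the schedule and grid design results of
\cite{psz}.

\subsection{Related work}

The Girsanov decomposition of the sampling error is standard \cite{chen,benton}.
For scalar schedules, Benton et al.\ \cite{benton} proved the nearly \(d\)-linear
rate by stochastic localization, and rates nearly linear in an intrinsic dimension
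were obtained in \cite{huang,potaptchik}. Lu's notes \cite{lu} treat scalar score
freezing by passing to the denoiser and its posterior covariance.
Lemma~\ref{lem:score-local} makes a passage of the same kind, using only
conditional expectations.

The closest work uses the I--MMSE identity \cite{gsv} with isotropic noise. Reeves
and Pfister \cite{rp} expressed the posterior-mean error as the gap between a
Riemann sum of the minimum mean-square error (MMSE) and a mutual information; see
also \cite{abz,ab}. For geometrically growing steps, their Theorem~2 shifts the
summation index to bound this gap by a small multiple of the mutual information and
an endpoint term. Our attenuation is a version of that shift which needs neither a
geometric grid nor commuting matrices. Wainwright \cite{wainwright} handles
arbitrary grids through a weighted integral of the derivative of the MMSE. He
relates it to mutual information by integration by parts, and then to covariance
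and metric entropy. Hiro \cite[Lemmas~5.6--5.8]{hiro} takes a similar route with
Stieltjes measures, for a Wasserstein bound. For isotropic noise, the first
inequality in \eqref{eq:summary}, its entropy consequence, and the saved logarithm
are therefore already known. Our contribution is the comparison proof, valid for
matrix schedules, and the deduction of the score theorem from it.

Section~2 sets up the model and the standard tools. Section~3 treats posterior-mean
freezing, and Section~4 deduces the result for score freezing. The appendices prove
the standard tools.

\section{Preliminaries}

We write \(\|x\|_A^2=x^TAx\), and \(\|A\|\) is the operator norm. Put
\[
a(u):=\min\{1,u\},\qquad L:=T+\log\frac1{\tm}.
\]
The letter \(C\) denotes constants depending only on \(m_\bbeta\) and \(B_\bbeta\)
below, and \(F\asymp G\) means \(C^{-1}G\preceq F\preceq CG\). Constants written
\(C_*\), or hidden in \(O(\cdot)\), may also depend on the constants
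\(C_{\mathrm{grid}},C_0,C_{\mathrm{cover}},C_R,C_d,C_{\mathrm{mom}}\) in the
hypotheses. Assumptions~\ref{assu:model} and~\ref{assu:mesh} hold throughout.

\subsection{Forward process}

\begin{assu}[Model]\label{assu:model}
The moment \(M_2:=\E\|X_0\|^2\) is finite. The schedule is continuous and
symmetric, with \(m_\bbeta I\preceq\bbeta(u)\preceq B_\bbeta I\) for some
\(m_\bbeta>0\).
\end{assu}

Let \(\Phi\) solve \(\partial_v\Phi(v,u)=-\frac12\bbeta(v)\Phi(v,u)\) with
\(\Phi(u,u)=I\). Set \(A_u:=\Phi(u,0)\), which is invertible, and
\(\Gamma_u:=I-A_uA_u^T\). Solving \eqref{eq:forward} shows that
\(X_u-A_uX_0\sim N(0,\Gamma_u)\) is independent of \(X_0\). Let \(q_u\) be the law
of \(X_u\), and define
\[
h_u:=\nabla\log q_u,\qquad m_u(x):=\E[X_0\mid X_u=x],\qquad \mu_u:=m_u(X_u).
\]
Differentiation of the Gaussian mixture \(q_u\) gives Tweedie's formula, and the
Markov property gives the identity next to it:
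\begin{equation}\label{eq:tweedie}
h_u(X_u)=\Gamma_u^{-1}(A_u\mu_u-X_u),
\qquad
\E[X_0\mid X_u,X_v]=\mu_u\quad(0<u\leq v).
\end{equation}
The signal-to-noise matrix and its rate of decrease are
\[
S_u:=A_u^T\Gamma_u^{-1}A_u,
\qquad
W_u:=-S_u'=A_u^T\Gamma_u^{-1}\bbeta(u)\Gamma_u^{-1}A_u\succ0.
\]
The formula for \(W_u\) holds because \(S_u^{-1}=A_u^{-1}A_u^{-T}-I\) has derivative
\(A_u^{-1}\bbeta(u)A_u^{-T}\).

\subsection{Reverse discretization}

\begin{assu}[Mesh]\label{assu:mesh}
We have \(0<\tm\leq1\leq T\), and the grid \(T=u_0>\dots>u_N=\tm\) satisfies
\(u_i-u_{i+1}\leq\kappa\,a(u_{i+1})\) for some \(\kappa\in(0,1]\).
\end{assu}

As in \cite{psz}, the grid is \emph{rate-regular} if also
\(\kappa\leq C_{\mathrm{grid}}L/N\).

\begin{lemm}[Schedule bounds]\label{lem:schedule}
For \(0<u\leq v\leq T\),
\[
\|I-\Phi(v,u)\|\leq C(v-u),\qquad
\Gamma_u\asymp a(u)I,\qquad
W_u\asymp\frac{S_u}{a(u)},\qquad
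\|S_u\|\leq\frac1{m_\bbeta u}.
\]
Moreover, \(S_{u_{i+1}}\preceq(1+C\kappa)S_{u_i}\) for every \(i\).
\end{lemm}

\begin{proof}
We have \(\partial_v\|\Phi(v,u)x\|^2=-\|\Phi(v,u)x\|_{\bbeta(v)}^2\). Hence
\(\|\Phi(v,u)\|\leq1\), and integrating the equation for \(\Phi\) gives the first
bound. The same identity gives
\begin{equation}\label{eq:singular}
e^{-B_\bbeta u}I\preceq A_uA_u^T\preceq e^{-\Lambda_u}I,
\qquad
\Lambda_u:=\int_0^u\lambda_{\min}(\bbeta(r))\,dr\geq m_\bbeta u.
\end{equation}
Thus \(\Gamma_u\asymp a(u)I\) and \(\|S_u\|\leq(e^{m_\bbeta u}-1)^{-1}\). It follows
that \(\Gamma_u^{-1}\bbeta(u)\Gamma_u^{-1}\asymp\Gamma_u^{-1}/a(u)\), which proves
the claim for \(W_u\). Finally, \(-\frac d{du}\log\|x\|_{S_u}^2\leq C/a(u)\) for
\(x\neq0\), and \(1/a\) has integral at most \(\kappa\leq1\) over each grid cell.
\end{proof}

Write \(u=T-t\) and \(t_i=T-u_i\). Both samplers start from \(\pi=N(0,I)\) and solve
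\begin{equation}\label{eq:sampler}
d\widehat Y_t=\bbeta(u)\Bigl\{\frac12\widehat Y_t+\widehat h_t(\widehat Y)\Bigr\}dt
+\bbeta(u)^{1/2}d\widetilde B_t,
\end{equation}
where \(\widetilde B\) is a Brownian motion and, for \(t\in[t_i,t_{i+1})\),
\[
\widehat h_t(y)=
\begin{cases}
s_\theta(y_{t_i},u_i)&\text{for score freezing},\\
\Gamma_u^{-1}\{A_u\widehat m_{u_i}(y_{t_i})-y_t\}&\text{for posterior-mean freezing}.
\end{cases}
\]
Here \(s_\theta\) and \(\widehat m\) are the learned predictors. Call the output
laws \(p_{T-\tm}\) and \(\widehat p_{T-\tm}\), respectively. We assume the learning
budgets of \cite{psz},
\begin{align*}
\sum_i\int_{u_{i+1}}^{u_i}
\E\|h_{u_i}(X_{u_i})-s_\theta(X_{u_i},u_i)\|_{\bbeta(u)}^2\,du
&\leq\epsilon_{\mathrm{score}}^2,\\
\frac12\sum_i\int_{u_{i+1}}^{u_i}
\E\|\mu_{u_i}-\widehat m_{u_i}(X_{u_i})\|_{W_u}^2\,du
&\leq\epsilon_{\mathrm{pm}}^2,
\end{align*}
and define
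\begin{align*}
\Dsc&:=\sum_i\int_{u_{i+1}}^{u_i}
\E\|h_u(X_u)-h_{u_i}(X_{u_i})\|_{\bbeta(u)}^2\,du,\\
\Dpm&:=\frac12\sum_i\int_{u_{i+1}}^{u_i}\E\|\mu_u-\mu_{u_i}\|_{W_u}^2\,du.
\end{align*}
The following decomposition is the usual one. It is proved in
Appendix~\ref{app:kl}.

\begin{lemm}[KL decomposition]\label{lem:kl}
Let \(\tau_T:=\frac{M_2}2e^{-\Lambda_T}+\frac d4\,e^{-2\Lambda_T}/(1-e^{-\Lambda_T})\).
Then
\[
\KL(q_{\tm}\|p_{T-\tm})\leq\epsilon_{\mathrm{score}}^2+\tau_T+\Dsc,
\qquad
\KL(q_{\tm}\|\widehat p_{T-\tm})\leq\epsilon_{\mathrm{pm}}^2+\tau_T+\Dpm.
\]
If \(0<\varepsilon\leq1\) and
\(T=T_\varepsilon:=\max\{1,m_\bbeta^{-1}\log(4(M_2+d)/\varepsilon^2)\}\), then
\(\tau_T\leq\varepsilon^2/8\).
\end{lemm}

\subsection{Information identities}

Let \(Z\sim N(0,I)\) be independent of \(X_0\). For \(S\succ0\), define
\[
\cI(S):=I\bigl(X_0;X_0+S^{-1/2}Z\bigr),
\qquad
P(S):=\E\Cov\bigl(X_0\mid X_0+S^{-1/2}Z\bigr).
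\]
Since \(A_u^{-1}X_u\) is \(X_0\) plus independent \(N(0,S_u^{-1})\) noise,
\[
\cI(S_u)=I(X_0;X_u),\qquad P(S_u)=\E[(X_0-\mu_u)(X_0-\mu_u)^T].
\]
We use three classical facts, with short proofs in Appendix~\ref{app:channel}. The
second is the matrix I--MMSE identity \cite{gsv,pv,rpd}.

\begin{lemm}[Gaussian channels]\label{lem:channel}
\leavevmode
\begin{enumerate}
\item[(a)] If \(0\prec S\preceq\widetilde S\), then \(\cI(S)\leq\cI(\widetilde S)\)
and \(P(S)\succeq P(\widetilde S)\).
\item[(b)] Along any \(C^1\) path \((S(r))_{r_0\leq r\leq r_1}\) of positive
definite matrices,
\[
\cI(S(r_1))-\cI(S(r_0))=\frac12\int_{r_0}^{r_1}\Tr[S'(r)P(S(r))]\,dr.
\]
\item[(c)] If \(\widehat X\) is a function of \(X_0\) with at most \(n\) values, then
\[
\cI(S)\leq\log n+\frac d2\log\Bigl(1+\frac1d\E\|X_0-\widehat X\|_S^2\Bigr)
\leq\log n+\frac12\E\|X_0-\widehat X\|_S^2.
\]
\end{enumerate}
\end{lemm}

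\section{Intrinsic-dimensional analysis under posterior-mean freezing}

We bound \(\Dpm\) for an arbitrary data law. Low dimensionality is used only
afterwards, to estimate the mutual information.

\subsection{Local and global discretization error}

Let \(u\leq v\). By \eqref{eq:tweedie}, \(X_0-\mu_u\) is orthogonal to every
square-integrable function of \((X_u,X_v)\), and in particular to \(\mu_u-\mu_v\).
This gives the familiar local formula
\begin{equation}\label{eq:pythagoras}
\E\|\mu_u-\mu_v\|_{W_u}^2=\Tr\bigl[W_u\{P(S_v)-P(S_u)\}\bigr].
\end{equation}
The next theorem is the only cumulative argument in the paper.

\begin{theo}[Channel comparison]\label{theo:comparison}
If \(S_{u_{i+1}}\preceq\lambda S_{u_i}\) for all \(i\), with \(\lambda\geq1\), then
\[
\Dpm\leq(\lambda-1)\,\cI(S_{\tm}).
\]
In particular, \(\Dpm\leq C\kappa\,\cI(S_{\tm})\) by Lemma~\ref{lem:schedule}.
\end{theo}

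\begin{proof}
For \(u\in[u_{i+1},u_i]\) we have
\(S_u/\lambda\preceq S_{u_{i+1}}/\lambda\preceq S_{u_i}\), so
\(P(S_{u_i})\preceq P(S_u/\lambda)\) by Lemma~\ref{lem:channel}(a). Insert this in
\eqref{eq:pythagoras}, and apply Lemma~\ref{lem:channel}(b) to the paths
\(S_u/\lambda\) and \(S_u\). With \(G(S):=\lambda\cI(S/\lambda)-\cI(S)\), we get
\[
\Dpm\leq\frac12\int_{\tm}^T\Tr\bigl[W_u\{P(S_u/\lambda)-P(S_u)\}\bigr]du
=G(S_{\tm})-G(S_T).
\]
By (a), \(G(S)\leq(\lambda-1)\cI(S)\). By (a) and (b), the nonnegative function
\(r\mapsto\cI(rS)\) is concave on \((0,\infty)\). Hence
\(\cI(S/\lambda)\geq\cI(S)/\lambda\), that is, \(G(S)\geq0\).
\end{proof}

\subsection{Overall KL guarantee and step complexity}

Let \(\cX\) be the support of \(q_0\), and let \(\mathsf H_{\cX}(r)\) be the
logarithm of the least number of Euclidean balls of radius \(r\) that cover it.

\begin{theo}[Intrinsic-dimensional guarantee]\label{theo:pm}
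Let \(k\geq2\) and \(\varepsilon_0=k^{-C_0}\). Suppose that
\(\mathsf H_{\cX}(\varepsilon_0)\leq C_{\mathrm{cover}}k\log(1/\varepsilon_0)\) and
\(\varepsilon_0^2\leq\tm k\log k\). Then
\begin{equation}\label{eq:pm-main}
\KL(q_{\tm}\|\widehat p_{T-\tm})\leq\epsilon_{\mathrm{pm}}^2+\tau_T+C_*\kappa\,k\log k.
\end{equation}
On a rate-regular grid the last term is at most \(C_*Lk\log k/N\). If moreover
\(0<\varepsilon\leq1\), \(\epsilon_{\mathrm{pm}}^2\leq\varepsilon^2/3\) and
\(T=T_\varepsilon\), then the divergence is at most \(\varepsilon^2\) whenever
\[
N\geq\frac{C_*k\log k}{\varepsilon^2}\,L.
\]
When \(\sup_{x\in\cX}\|x\|\leq k^{C_R}\) and \(d\leq k^{C_d}\), this threshold is
\(O\bigl(\varepsilon^{-2}k\log k\,\log(k/\varepsilon)\bigr)\).
\end{theo}

\begin{proof}
Let \(\widehat X\) be the center nearest to \(X_0\) in a minimal
\(\varepsilon_0\)-cover, with ties broken in a fixed order.
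Lemmas~\ref{lem:channel}(c) and~\ref{lem:schedule} give
\[
\cI(S_{\tm})\leq\mathsf H_{\cX}(\varepsilon_0)+\frac{\varepsilon_0^2}{2m_\bbeta\tm}
\leq C_*k\log k.
\]
Theorem~\ref{theo:comparison} and Lemma~\ref{lem:kl} now yield \eqref{eq:pm-main}.
Substitute \(\kappa\leq C_{\mathrm{grid}}L/N\). For the stated \(T\) and \(N\), each
of the three terms is at most \(\varepsilon^2/3\). Under the last two hypotheses,
\(M_2+d\leq k^{2C_R}+k^{C_d}\). Also \(1/\tm\leq k^{2C_0+1}\log k\), so
\(L=O(\log(k/\varepsilon))\).
\end{proof}

Theorem~4.5 of \cite{psz} has an additional factor \(L\geq1\) in the discretization
term and in the step count, so it follows from Theorem~\ref{theo:pm}.

\begin{rema}[Anisotropic covers]
Let \(\mathfrak C_\bbeta(u)\) be the infimum of \(\log n+r^2\) over covers of
\(\cX\) by \(n\) balls of radius \(r\) in the norm \(\|\cdot\|_{S_u}\). The same
proof gives \(\Dpm\leq C\kappa\,\mathfrak C_\bbeta(\tm)\). For
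\(\tm\leq u\leq\min\{2\tm,T\}\), the last step in the proof of
Lemma~\ref{lem:schedule} gives \(S_{\tm}\preceq CS_u\), and hence
\(\mathfrak C_\bbeta(\tm)\leq C\mathfrak C_\bbeta(u)\). Averaging over
\([\tm,2\tm]\), or taking \(u=T\) if \(T<2\tm\), recovers the bound
\(C\kappa\{\mathfrak C_\bbeta(T)+\int_{\tm}^T\mathfrak C_\bbeta(u)\,du/a(u)\}\) of
\cite[Theorem~4.4]{psz}.
\end{rema}

\section{Ambient-dimensional analysis under score freezing}

We compare the two local errors pointwise in time, and then reuse
Theorem~\ref{theo:comparison}.

\subsection{Local discretization error}

\begin{lemm}[Comparison of the two freezing errors]\label{lem:score-local}
For \(0<u\leq v\leq T\),
\[
\E\|h_u(X_u)-h_v(X_v)\|_{\bbeta(u)}^2
\leq C\,\E\|\mu_u-\mu_v\|_{W_u}^2+Cd\,\frac{v-u}{a(u)^2}.
\]
\end{lemm}

\begin{proof}
Let \(\xi_u:=\Gamma_u^{-1}(A_uX_0-X_u)\sim N(0,\Gamma_u^{-1})\). Conditioning
\(\xi_u\) or \(\xi_v\) on \((X_u,X_v)\) replaces \(X_0\) by \(\mu_u\). Therefore
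\eqref{eq:tweedie} gives
\begin{equation}\label{eq:split}
h_u(X_u)-h_v(X_v)=\Gamma_v^{-1}A_v(\mu_u-\mu_v)+\E[\xi_u-\xi_v\mid X_u,X_v].
\end{equation}
Since \(\bbeta(u)\preceq B_\bbeta I\), it suffices to bound the Euclidean second
moment of each term. For the first, Lemma~\ref{lem:schedule} and \(S_v\preceq S_u\)
give
\[
A_v^T\Gamma_v^{-2}A_v\preceq\|\Gamma_v^{-1}\|\,S_v\preceq\frac C{a(u)}S_u\preceq CW_u.
\]
By Jensen's inequality, the second contributes at most \(\E\|\xi_u-\xi_v\|^2\).
Write \(\Phi=\Phi(v,u)\). The vector \(X_v-A_vX_0\) equals \(\Phi(X_u-A_uX_0)\) plus
independent centered noise, so \(\E[\xi_v\xi_u^T]=\Gamma_v^{-1}\Phi\). Thus
\begin{align*}
\E\|\xi_u-\xi_v\|^2
&=\Tr\bigl[\Gamma_u^{-1}+\Gamma_v^{-1}-2\Gamma_v^{-1}\Phi\bigr]\\
&=\Tr\bigl[\Gamma_u^{-1}(\Gamma_v-\Gamma_u)\Gamma_v^{-1}+2\Gamma_v^{-1}(I-\Phi)\bigr].
\end{align*}
Here \(\Gamma_v-\Gamma_u=A_uA_u^T-\Phi A_uA_u^T\Phi^T\) has norm at most
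\(2\|I-\Phi\|\leq C(v-u)\), and both inverses have norm at most \(C/a(u)\). As
\(a(u)\leq1\), the trace is at most \(Cd(v-u)/a(u)^2\).
\end{proof}

\subsection{Overall KL guarantee and step complexity}

\begin{theo}[Ambient-dimensional guarantee]\label{theo:score}
Suppose that \(M_2\leq C_{\mathrm{mom}}d\). Then
\begin{equation}\label{eq:score-main}
\KL(q_{\tm}\|p_{T-\tm})\leq\epsilon_{\mathrm{score}}^2+\tau_T+C_*d\kappa L.
\end{equation}
On a rate-regular grid the last term is at most \(C_*dL^2/N\). If moreover
\(0<\varepsilon\leq1\), \(\epsilon_{\mathrm{score}}^2\leq\varepsilon^2/3\) and
\(T=T_\varepsilon\), then the divergence is at most \(\varepsilon^2\) whenever
\(N\geq C_*dL^2/\varepsilon^2\). This threshold is
\[
O\left(\frac d{\varepsilon^2}
\Bigl[1+\log\frac d{\varepsilon^2}+\log\frac1{\tm}\Bigr]^2\right).
\]
\end{theo}

\begin{proof}
For \(u\in[u_{i+1},u_i]\), the mesh condition gives \(u_i-u\leq\kappa a(u)\).
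Integrate Lemma~\ref{lem:score-local} with \(v=u_i\), and use
\(\int_{\tm}^Tdu/a(u)=L-1\), to get
\[
\Dsc\leq C\Dpm+Cd\kappa L.
\]
Theorem~\ref{theo:comparison} and Lemma~\ref{lem:channel}(c) with \(\widehat X=0\)
give
\[
\Dpm\leq C\kappa\,\frac d2\log\Bigl(1+\frac{M_2}{m_\bbeta\tm d}\Bigr)\leq C_*d\kappa L.
\]
Lemma~\ref{lem:kl} now yields \eqref{eq:score-main}. Substitute
\(\kappa\leq C_{\mathrm{grid}}L/N\). For the stated \(T\) and \(N\), each of the
three terms is at most \(\varepsilon^2/3\). Finally,
\(T_\varepsilon=O(1+\log(d/\varepsilon^2))\).
\end{proof}

This is Theorem~3.6 of \cite{psz}, with no condition on \(\bbeta'\). It covers
increasing and rotating schedules with the same constants.

\section{Conclusion}

Both convergence theorems follow from the fact that a slightly outdated Gaussian
observation is no worse than a slightly attenuated one. The attenuation costs at
most \(\lambda-1\) times the mutual information, however the schedule rotates.
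Freezing the score costs at most a constant times as much, plus a Gaussian term
that does not depend on the data. That term accounts for the factor \(d\) that
remains when the data are low-dimensional.

\appendix

\section{Gaussian-channel identities}\label{app:channel}

\begin{proof}[Proof of Lemma~\ref{lem:channel}]
(a) Adding independent \(N(0,S^{-1}-\widetilde S^{-1})\) noise turns the observation
with matrix \(\widetilde S\) into the one with matrix \(S\). Data processing and the
law of total covariance give the two inequalities.

(b) We differentiate with the noise held fixed, as in \cite{hs}. Let
\(H=S(r)^{1/2}\) and \(Y=HX_0+Z\). Then \(\cI(S(r))=\E\ell_r-d/2\), where
\[
\ell_r:=-\log\int\exp\Bigl(-\frac12\|Z+H(X_0-x)\|^2\Bigr)q_0(dx).
\]
After normalization, the measure under the integral is the law of \(X_0\) given
\(Y\). Let \(X^*\) be a conditionally independent draw from it. Since
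\(M_2<\infty\), we may differentiate under the integral to get
\[
\ell_r'=\E\bigl[\langle Y-HX^*,\,H'(X_0-X^*)\rangle\bigm|X_0,Z\bigr].
\]
The pair \((X^*,Y)\) has the law of \((X_0,Y)\), so \(Y-HX^*\sim N(0,I)\). Hence
\(\E|\ell_r'|\leq2\|H'\|\sqrt{dM_2}\), and Fubini's theorem applies in \(r\). Given
\(Y\), the vectors \(X_0\) and \(X^*\) are independent with a common mean \(\mu\).
Therefore
\[
\E\ell_r'=\E\langle H(\mu-X^*),\,H'(\mu-X^*)\rangle
=\Tr[HH'P(S(r))]=\frac12\Tr[S'(r)P(S(r))].
\]

(c) Let \(Y=S^{1/2}X_0+Z\), and write \(\Ent\) for differential entropy. The chain
rule gives
\[
\cI(S)=I(\widehat X;Y)+\Ent(Y\mid\widehat X)-\Ent(Z)
\leq\log n+\Ent(Y-S^{1/2}\widehat X)-\Ent(Z).
\]
The vector \(Y-S^{1/2}\widehat X\) has second moment
\(d+\E\|X_0-\widehat X\|_S^2\). Among vectors with a given second moment, the
centered isotropic Gaussian has the largest entropy, which proves the claim.
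\end{proof}

\section{KL decomposition and terminal mixing}\label{app:kl}

The argument here is the standard one \cite{chen,benton,psz}. It uses two published
results.

\emph{Time reversal} \cite[Theorem~2.1]{hp}. On \([0,T-\tm]\), the process
\(Y_t=X_{T-t}\) satisfies
\[
dY_t=\bbeta(u)\Bigl\{\frac12Y_t+h_u(Y_t)\Bigr\}dt+\bbeta(u)^{1/2}dB_t,
\qquad u=T-t,
\]
where \(B\) is a Brownian motion in the filtration of \(Y\). The theorem applies
because the coefficients of \eqref{eq:forward} are Lipschitz in space with linear
growth, and \(q_u\) and \(\nabla q_u\) are bounded for \(u\) away from zero.

\emph{Girsanov's entropy bound} \cite[Section~2]{lehec}. If \(B\) is a Brownian
motion in some filtration and \(g\) is progressively measurable with
\(\E\int\|g_t\|^2dt<\infty\), then the law of \(B+\int_0^\cdot g_t\,dt\) has KL
divergence at most \(\frac12\E\int\|g_t\|^2dt\) from Wiener measure.

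\begin{proof}[Proof of Lemma~\ref{lem:kl}]
Put \(g_t:=\bbeta(u)^{1/2}\{h_u(Y_t)-\widehat h_t(Y)\}\). Then \(Y\) solves
\eqref{eq:sampler} with driving path \(B+\int_0^\cdot g_t\,dt\). That equation is
linear on each cell, so its endpoint is a fixed measurable function of the initial
point and the driving path. Apply data processing, the chain rule, and the entropy
bound conditionally on \(Y_0\). The divergence of \(q_{\tm}\) from the output law is
then at most
\[
\KL(q_T\|\pi)+\frac12\int_0^{T-\tm}\E\|g_t\|^2dt.
\]
For score freezing, insert \(h_{u_i}(X_{u_i})\) and use
\(\frac12\|x+y\|^2\leq\|x\|^2+\|y\|^2\). The last term is at most
\(\Dsc+\epsilon_{\mathrm{score}}^2\). For posterior-mean freezing,
\(\|g_t\|^2=\|\mu_u-\widehat m_{u_i}(X_{u_i})\|_{W_u}^2\) by \eqref{eq:tweedie}.
Insert \(\mu_{u_i}\). The cross term vanishes because
\(\E[\mu_u-\mu_{u_i}\mid X_{u_i}]=0\), so the last term is at most
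\(\Dpm+\epsilon_{\mathrm{pm}}^2\).

It remains to bound \(\KL(q_T\|\pi)\). By \eqref{eq:singular}, the eigenvalues
\(\sigma_j\) of \(A_TA_T^T\) are at most \(\rho:=e^{-\Lambda_T}\). Convexity of KL
and the inequality \(-\sigma-\log(1-\sigma)\leq\sigma^2/\{2(1-\sigma)\}\) give
\[
\KL(q_T\|\pi)\leq\E\KL\bigl(N(A_TX_0,\Gamma_T)\,\|\,\pi\bigr)
=\frac12\E\|A_TX_0\|^2+\frac12\sum_{j=1}^d\{-\sigma_j-\log(1-\sigma_j)\}
\leq\tau_T.
\]
If \(T=T_\varepsilon\), then \(\rho\leq\varepsilon^2/\{4(M_2+d)\}\leq1/4\). Hence
\(\tau_T\leq\rho(M_2+d)/2\leq\varepsilon^2/8\).
\end{proof}

\end{document}
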